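\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof that Burning a Graph is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The burning number of a graph is the least number of rounds in which a spreading fire can reach every node, if one new fire is lit in each round. Bonato, Janssen, and Roshanbin proved that the associated decision problem is \textbf{NP}-complete for trees of maximum degree three, for spider graphs, and for path-forests. We obtain all three results from a single reduction, which is verified by the triangle inequality and a counting argument. The reduction starts from a textbook problem in which numbers may repeat, so the hardness of Distinct $3$-Partition is no longer needed.
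\end{abstract}
\maketitle

\section{Introduction}

Imagine that each day you may tell a rumour to one new person, while everyone who has already heard it tells all of their friends. How soon can the whole network know? \emph{Graph burning}, introduced in \cite{how}, makes this question precise. The process runs in rounds on a finite simple graph $G$, starting with no burned nodes. In each round the fire spreads from the nodes burned earlier to all of their neighbours, and one unburned node of our choice, if there is one, is set on fire. The chosen nodes are the \emph{sources}. The \emph{burning number} $b(G)$ is the least number of rounds in which all of $G$ can be burned.

\medskip
\noindent{\bf Problem: Graph Burning}

\noindent{\bf Instance:} A graph $G$ and a positive integer $K$.

\noindent{\bf Question:} Does $b(G)\le K$ hold?
\medskip

Bonato, Janssen, and Roshanbin \cite{hard} (see \cite{bessy} for the journal version) showed that this problem is \textbf{NP}-complete for trees of maximum degree three, for spider graphs, and for path-forests. They start from the theorem of Hulett, Will, and Woeginger \cite{hulett} that $3$-Partition remains strongly \textbf{NP}-complete when its numbers are distinct. For maximum degree three, they encode the numbers by paths and string these together with separating gadgets. A count confines the sources to one long path, an induction fixes a source in each gadget, and an exchange argument rearranges the other sources. Spiders are treated with a second construction and a separate lower bound.

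The shortest earlier proof that we know for maximum degree three is due to Hiller, Triesch, and Koster \cite{hiller}. It keeps this plan but uses simpler gadgets, and it even applies to caterpillars, as does the result of \cite{liu}. The reductions for interval graphs in \cite{antony,gupta} follow the same plan.

Our proof needs no distinctness theorem, no separating gadgets, no induction, and no exchange argument. We build a forest with as many marked nodes as there are rounds, so far apart that no source can reach two of them. This assigns each source to one path of the encoding. Comparing two sums of rounded lengths then yields a solution of the numerical problem, and the rounding is what allows numbers to repeat.

Three ideas are taken from \cite{hard}: encoding target sums and unwanted radii by paths, placing those paths just out of reach of the first source, and counting sources by means of distant leaves. Breaking ties by scaling and perturbing is a standard device. What we add is the rounded count, and a rule for joining the paths that keeps the marked nodes far apart even when all degrees are at most three. We do not reprove the refinement to caterpillars, or the algorithms of \cite{hard} for a fixed number of arms or components.

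Section~\ref{sec:trees} gives the reduction and proves \textbf{NP}-completeness for trees of maximum degree three (Theorem~\ref{thm:trees}). Section~\ref{sec:spiders} applies the same reduction to spider graphs and path-forests (Theorem~\ref{thm:spiders}). The only result used without proof is the strong \textbf{NP}-completeness of Numerical Matching with Target Sums \cite{garey}.

\subsection{Preliminaries}

A \emph{path-forest} is a graph whose components are paths, and a \emph{spider graph} is a tree with exactly one node of degree greater than two. The \emph{order} of a path is its number of nodes, and its \emph{length} is its number of edges. We write $d(u,v)$ for distance, which is infinite between different components. The \emph{ball} of radius $r$ about $y$ is $N_r[y]=\{v: d(y,v)\le r\}$. A path of order at most $2r+1$ lies in a ball of radius $r$. In a forest every path is a shortest path, so a ball of radius $r$ contains at most $2r+1$ nodes of any path.

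The following reformulation goes back to \cite{how}.

\begin{lemma}\label{lem:cover}
We have $b(G)\le k+1$ if and only if $V(G)$ can be covered by $k+1$ balls, one of each radius $0,1,\ldots,k$.
\end{lemma}

\begin{proof}
By the end of round $k+1$, a fire lit in round $k+1-r$ has spread over a ball of radius $r$. So burning $G$ within $k+1$ rounds gives a cover, in which any unused radius receives an arbitrary centre. Conversely, suppose that the balls $N_r[y_r]$ cover $V(G)$. In round $k+1-r$, light $y_r$ if it is unburned, and otherwise any unburned node that remains. Either way, the next $r$ rounds burn all of $N_r[y_r]$.
\end{proof}

Since $b(G)\le |V(G)|$, the centres of the balls provide a certificate of polynomial size. Hence, Graph Burning is in \textbf{NP}.

\section{Burning Trees of Maximum Degree Three}\label{sec:trees}

We reduce from the following problem.

\medskip
\noindent{\bf Problem: Numerical Matching with Target Sums}

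\noindent{\bf Instance:} Positive integers $a_1,\ldots,a_{2n}$ and $t_1,\ldots,t_n$, not necessarily distinct.

\noindent{\bf Question:} Can $\{1,\ldots,2n\}$ be split into pairs $A_1,\ldots,A_n$, each with exactly one element in $\{1,\ldots,n\}$, so that $\sum_{i\in A_j}a_i=t_j$ for every $j$?
\medskip

This problem is \textbf{NP}-complete even when the numbers are written in unary \cite[Problem SP17]{garey}. We may assume that $\sum_i a_i=\sum_j t_j$, since otherwise the answer is no. Let $B$ be one more than the largest number in the instance. For $1\le j\le n$, add $B$ to $a_j$, add $3B$ to $a_{n+j}$, and add $4B$ to $t_j$. This preserves the answer and the equality of the sums, and now
\begin{equation}\label{eq:range}
a_j<2B \qquad\text{and}\qquad 3B<a_{n+j}<4B<t_j<5B \qquad (1\le j\le n).
\end{equation}
In particular, a pair whose sum is $t_j$ automatically has exactly one index in $\{1,\ldots,n\}$.

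Put $M=8n$ and $k=2MB-1$. We represent $a_i$ by the radius $r_i=Ma_i/2-i$, so that
\begin{equation}\label{eq:round}
M\left(a_i-\tfrac12\right)<2r_i+1<Ma_i \qquad (1\le i\le 2n).
\end{equation}
These radii lie strictly between $0$ and $k$, and they are distinct because they are distinct modulo $4n$. Let $F$ be the path-forest with the following components:
\begin{itemize}
\item a \emph{filler} of length $2r$, for each $r\in\{0,1,\ldots,k\}\setminus\{r_1,\ldots,r_{2n}\}$;
\item a path $Q_j$ of length $M(t_j-1)$, for each $1\le j\le n$.
\end{itemize}
Mark one end of each filler and both ends of each $Q_j$ as \emph{terminals}. There are exactly $k+1$ terminals. We call the longest filler the \emph{spine} and write it as $v_{-k}\cdots v_0\cdots v_k$, with terminal $v_{-k}$.

For example, suppose that after the shift by $B=4$ the numbers $a_i$ are $5,5,13,14$ and the targets are $18,19$. Then $M=16$, $k=127$, and the radii $r_i$ are $39,38,101,108$. The paths $Q_1$ and $Q_2$ have orders $273\le 79+203$ and $289\le 77+217$, so each can be covered using two of these radii.

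Let $Q$ be a component of $F$ other than the spine. To \emph{attach} $Q$, choose a node $u$ of $Q$ and an integer $0\le p\le k$ such that
\begin{equation}\label{eq:rule}
d(s,u)\ge 2p\quad\text{for every terminal $s$ of $Q$},
\end{equation}
and join $u$ to $v_p$ by a new path of length $k+1-p$. An \emph{extension} of $F$ is a forest obtained by attaching any number of these components, possibly none, once each. Every attachment has $d(v_0,u)=k+1$. Thus, in an extension, the ball $N_k[v_0]$ consists precisely of the spine and the new nodes. An extension has $O(k^2)=O(n^2B^2)$ nodes, so each of the extensions used below can be built in polynomial time.

\begin{lemma}\label{lem:far}
Let $s$ be a terminal, and let $v$ be a node in another component of $F$ that is not an inner node of the spine. Then $d(s,v)>2k$ in every extension of $F$.
\end{lemma}

\begin{proof}
We may assume that the extension contains a path from $s$ to $v$. If $s=v_{-k}$, then this path passes through $v_0$ and has length at least $k+(k+1)$. Otherwise, it passes through the node $v_p$ at which the component of $s$ is attached. By \eqref{eq:rule}, we have $d(s,v_p)\ge 2p+(k+1-p)=k+1+p$. Since $d(v_0,v)\ge k$, the triangle inequality gives $d(v_p,v)\ge k-p$. Adding these bounds gives $d(s,v)\ge 2k+1$.
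\end{proof}

\begin{lemma}\label{lem:main}
Let $G$ be any extension of $F$. Then $b(G)\le k+1$ if and only if the matching instance has a solution.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:cover} in both directions. Suppose that $A_1,\ldots,A_n$ is a solution. Cover each filler of length $2r$ by the ball of radius $r$ about its middle node. One of these balls is $N_k[v_0]$, which also covers all the new nodes. If $A_j=\{h,i\}$, then \eqref{eq:round} gives $(2r_h+1)+(2r_i+1)>M(t_j-1)$, so two balls of radii $r_h$ and $r_i$ suffice to cover $Q_j$. This covers $G$ and uses each radius once.

Conversely, suppose that balls of radii $0,1,\ldots,k$ cover $G$. Any two terminals are more than $2k$ apart, by Lemma~\ref{lem:far} and because each $Q_j$ has length at least $4MB>2k$. So no ball contains two terminals. There are $k+1$ balls and $k+1$ terminals, so containment is a bijection between them. Say that a component of $F$ \emph{owns} the balls that contain its terminals. Each filler owns one ball, and each $Q_j$ owns two.

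Every component of $F$ is covered by the balls that it owns. Indeed, by Lemma~\ref{lem:far}, a component other than the spine meets no other ball. By the same lemma, the ball covering $v_k$ is owned by the spine. It therefore contains both ends of the spine, and hence all of it.

Give a path of order $m$ the \emph{weight} $\lceil m/M\rceil$, and give the ball of radius $r$ the weight $\lceil (2r+1)/M\rceil$. Since $\lceil x+y\rceil\le\lceil x\rceil+\lceil y\rceil$, every component $Q$ of $F$ satisfies
\begin{equation}\label{eq:weight}
\text{weight of $Q$}\ \le\ \text{total weight of the balls owned by $Q$}.
\end{equation}
Let $W$ be the multiset of weights of the fillers. The weights of the components are $W$ together with $t_1,\ldots,t_n$. By \eqref{eq:round}, the weights of the balls are $W$ together with $a_1,\ldots,a_{2n}$. The two totals agree, so equality holds in \eqref{eq:weight} for every $Q$. Hence, the weights of the balls owned by fillers form the multiset $W$. The remaining balls have weights $a_1,\ldots,a_{2n}$, and the two owned by $Q_j$ have total weight $t_j$. By \eqref{eq:range}, these pairs form a solution.
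\end{proof}

It remains to choose an extension of the required shape.

\begin{theorem}\label{thm:trees}
Restricted to trees of maximum degree three, Graph Burning is \textbf{NP}-complete.
\end{theorem}

\begin{proof}
Attach each filler of length $2r$, where $r<k$, with $p=r$ and with $u$ the end at distance $2r$ from its terminal. Attach each $Q_j$ with $p=r_j$ and with $u$ its middle node. Condition \eqref{eq:rule} holds for $Q_j$ because $M(t_j-1)/2\ge 2MB>Ma_j>2r_j$. No value of $p$ is used twice, so the result is a tree of maximum degree three; see Figure~\ref{fig:tree}. Now apply Lemma~\ref{lem:main}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,
  nd/.style={circle,draw,fill=white,inner sep=1.6pt},
  tm/.style={circle,draw,fill=black,inner sep=1.8pt}]
\draw[thick] (-4,0)--(9,0);
\draw[dashed] (0,0)--(0,-2.2);
\draw[dashed] (1,0)--(1,-1.9);
\draw[dashed] (2,0)--(2,-1.6);
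\draw[dashed] (6,0)--(6,-1.1);
\draw[thick] (1,-1.9)--(1,-2.5);
\draw[thick] (2,-1.6)--(2,-2.8);
\draw[thick] (3.8,-1.1)--(8.2,-1.1);
\node[tm,label=above:{$v_{-k}$}] at (-4,0) {};
\node[nd,label=above:{$v_0$}] at (0,0) {};
\node[nd,label=above:{$v_1$}] at (1,0) {};
\node[nd,label=above:{$v_2$}] at (2,0) {};
\node[nd,label=above:{$v_{r_j}$}] at (6,0) {};
\node[nd,label=above:{$v_k$}] at (9,0) {};
\foreach \y in {-1.9,-2.2} \node[nd] at (1,\y) {};
\foreach \y in {-1.6,-1.9,-2.2,-2.5} \node[nd] at (2,\y) {};
\node[tm] at (0,-2.2) {};
\node[tm] at (1,-2.5) {};
\node[tm] at (2,-2.8) {};
\node[tm] at (3.8,-1.1) {};
\node[tm] at (8.2,-1.1) {};
\node[nd,label=below:{$Q_j$}] at (6,-1.1) {};
\node at (3,-0.55) {$\cdots$};
\node at (7.5,-0.55) {$\cdots$};
\end{tikzpicture}
\caption{The tree of Theorem~\ref{thm:trees}, not to scale. Solid paths belong to $F$, and terminals are black. The dashed path at $v_p$ has length $k+1-p$.}\label{fig:tree}
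\end{figure}

These trees are chordal, planar, and bipartite, and they become binary trees when rooted at a leaf. This recovers the further cases noted in \cite{hard}.

\begin{corollary}
Graph Burning is \textbf{NP}-complete on each of the following classes: binary trees, forests of maximum degree three, chordal graphs, planar graphs, and bipartite graphs.
\end{corollary}

\section{Burning Spiders and Path-Forests}\label{sec:spiders}

The other two classes come from two more extensions of the same forest.

\begin{theorem}\label{thm:spiders}
Restricted to spider graphs, or to path-forests, Graph Burning is \textbf{NP}-complete.
\end{theorem}

\begin{proof}
Attach every component other than the spine with $p=0$ and with $u$ one of its ends. Condition \eqref{eq:rule} holds trivially, and the result is a tree in which $v_0$ is the only node of degree greater than two. For path-forests, attach nothing and take $F$ itself. In both cases, apply Lemma~\ref{lem:main}.
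\end{proof}

\end{document}
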